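\documentclass[a4paper,runningheads,envcountsect,envcountsame,orivec]{llncs}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\OPT}{\operatorname{OPT}}

\title{Isolating Cuts Suffice for Posimodular Multiway Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Given a nonnegative integer-valued submodular function $f$ on $n$ elements,
$r$ of which are terminals, \emph{Submodular Multiway Partition} asks for a
partition with one terminal in each part and total $f$-value at most~$k$.
Huynh, Kim, Oum, Sharma, and Soko\l{}owski solved this problem in
$r^{O(k)}n^{O(1)}$ time for posimodular functions and, by a further argument,
in $k^{O(k)}n^{O(1)}$ time for connectivity functions. We derive both results
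from two short exchange lemmas and a single search tree. The algorithm runs
in $\min\{r,k\}^k n^{O(1)}$ time for every posimodular $f$, so the second
result does not need symmetry.

\keywords{Multiway partition \and Isolating cuts \and Submodular functions
\and Posimodularity \and Parameterized algorithms}
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix an $n$-element set $E$, a submodular function
$f\colon2^E\to\mathbb Z_{\ge0}$, a nonempty set
$T=\{t_1,\ldots,t_r\}\subseteq E$ of $r$ \emph{terminals}, and an integer
\emph{budget} $k\ge0$. Among the partitions $(P_1,\ldots,P_r)$ of $E$ that
put each $t_i$ in $P_i$, those minimizing $\sum_i f(P_i)$ are called
\emph{optimal}, and the minimum is denoted by $\OPT(f,T)$. To \emph{solve}
Submodular Multiway Partition is to output an optimal partition and the
number $\OPT(f,T)$ when $\OPT(f,T)\le k$, and to report that $\OPT(f,T)>k$
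otherwise.

When $f(X)$ counts the edges leaving a vertex set $X$ in a graph, this is
Edge Multiway Cut with every cut edge counted twice. Dahlhaus, Johnson,
Papadimitriou, Seymour, and Yannakakis~\cite{DahlhausJPSY94} showed that this
case is NP-hard for $r=3$, and Marx~\cite{Marx06} showed that it is
fixed-parameter tractable (FPT) in $k$. The Isolation Lemma
of~\cite{DahlhausJPSY94} allows a minimum cut separating one terminal from
the others to be contracted into that terminal. Xiao~\cite{Xiao10} and Cao,
Chen, and Fan~\cite{CaoCF14} obtained faster FPT algorithms using the
\emph{largest} such isolating cuts. Velednitsky and
Hochbaum~\cite{VelednitskyH22} gave a branch-and-bound algorithm that
alternates between assigning a vertex to a terminal and computing an
isolating cut.

Here $f$ is given by an oracle that returns one value in time $\gamma$, and
arithmetic operations have unit cost. The two inequalities we use are, for
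all $A,B\subseteq E$,
\begin{align*}
  f(A)+f(B)&\ge f(A\cup B)+f(A\cap B), &&\text{(submodularity)}\\
  f(A)+f(B)&\ge f(A\setminus B)+f(B\setminus A). &&\text{(posimodularity)}
\end{align*}
A \emph{connectivity function} is an integer-valued submodular function with
$f(\varnothing)=0$ and $f(A)=f(E\setminus A)$ for all $A$. Such a function is
posimodular, by submodularity applied to $A$ and $E\setminus B$. Taking $B=A$
then shows that it is nonnegative.

We prove the following theorem. In all running times, the factor depending on
$k$ is read as $1$ when $k=0$.

\begin{theorem}
\label{thm:main}
If $f\colon2^E\to\mathbb Z_{\ge0}$ is submodular and posimodular, then
Submodular Multiway Partition can be solved in time
\[
  O\bigl(\min\{r,k\}^{k}\,n^6(\gamma+n)\bigr).
\]
\end{theorem}

As $\min\{r,k\}^k$ is at most both $r^{k+1}$ and $k^{k+1}$, this contains the
main theorem of Huynh, Kim, Oum, Sharma, and Soko\l{}owski.

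\begin{corollary}[{\cite[Theorem~1.1]{HuynhKOSS26}}]
\label{cor:hkoss}
Submodular Multiway Partition can be solved
\begin{enumerate}
\item[(i)] in time $O(r^{k+1}n^6(\gamma+n))$ for posimodular $f$, and
\item[(ii)] in time $O(k^{k+1}n^6(\gamma+n))$ for connectivity functions $f$.
\end{enumerate}
\end{corollary}

The only earlier proof of Corollary~\ref{cor:hkoss} that we know is the
original one. For~(i), it constructs $r$ auxiliary monotone submodular
functions, solves a covering problem for them by branching, and uncrosses the
resulting sets into a partition. For~(ii), it splits $f$ into connected
blocks with Queyranne's algorithm~\cite{Queyranne98}, proves that the optimum
is additive over the blocks, and applies~(i) to each. The proof below needs
no auxiliary covering problem, no conversion of covers into partitions, and
no decomposition into blocks. Its only black box is submodular function
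minimization, which~\cite{HuynhKOSS26} also uses.

In outline, we grow disjoint sets $S_i\ni t_i$, always keeping each one a
largest minimum isolating cut. Any further growth of $S_i$ then raises
$f(S_i)$, so branching on where an unassigned element goes gives a tree of
depth at most $k$. A set with $f(S_i)=0$ needs no branch of its own, because
whatever it would receive can go to $S_1$ instead. Thus the budget bounds the
number of branches as well as the depth.

Much of this has precedents. Lemma~\ref{lem:isolation} is the Isolation Lemma
of~\cite{DahlhausJPSY94} with its standard exchange argument, which uses only
the two inequalities above. Isolating cuts for symmetric submodular functions
were studied by Chekuri and Quanrud~\cite{ChekuriQ21}. The search follows the
graph algorithm of~\cite{VelednitskyH22}, with largest minimizers as
in~\cite{Xiao10,CaoCF14}. Charging each branch to an increasing lower bound
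is the method of~\cite{HuynhKOSS26} and, earlier, of branching on persistent
relaxations; see Iwata, Wahlstr\"om, and Yoshida~\cite{IwataWY16}. What we
add is the observation that the graph algorithm works directly with $f$, and
that Lemma~\ref{lem:zero} removes the dependence on $r$. That lemma keeps
just one step of the block argument in~\cite{HuynhKOSS26}, namely merging two
sets by subadditivity.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

A \emph{state} is a tuple $S=(S_1,\ldots,S_r)$ of pairwise disjoint subsets
of $E$ with $t_i\in S_i$ for all $i$. Its \emph{value} is $\sum_i f(S_i)$,
and $R=E\setminus\bigcup_iS_i$ always denotes the set of unassigned elements
of the current state. A partition $(P_1,\ldots,P_r)$ \emph{extends} $S$ if
$S_i\subseteq P_i$ for all $i$. A state is \emph{good} if some optimal
partition extends it.

To \emph{saturate} $S_i$, we replace it by a largest minimizer of $f$ among
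the sets $X$ with $S_i\subseteq X\subseteq S_i\cup R$. This leaves
$S_i\cup R$ unchanged, so afterwards
\begin{equation}
  f(Y)>f(S_i)\qquad\text{whenever }S_i\subsetneq Y\subseteq S_i\cup R.
  \label{eq:saturated}
\end{equation}
Property~\eqref{eq:saturated} survives when another set $S_j$ grows, since
$R$ only shrinks.

Because $f$ is integer-valued and $\abs R<n$, we can saturate $S_i$ by adding
to it a set $W\subseteq R$ that minimizes the submodular function
$W\mapsto n f(S_i\cup W)-\abs W$. Orlin~\cite{Orlin09} finds a minimizer of a
submodular function on at most $n$ elements using $O(n^5)$ evaluations and
$O(n^6)$ further operations. Hence one saturation takes time
$O(n^5(\gamma+n))$.

The first lemma shows that saturation is safe.

\begin{lemma}
\label{lem:isolation}
Saturating a set of a good state yields a good state.
\end{lemma}

\begin{proof}
Suppose that $S_i$ is replaced by $X$, and let $(P_1,\ldots,P_r)$ be an
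optimal partition extending $S$. The sets $X\cap P_i$ and $X\setminus P_j$
for $j\ne i$ lie between $S_i$ and $S_i\cup R$, so their $f$-values are at
least $f(X)$. By submodularity and posimodularity, respectively,
\begin{align*}
  f(P_i\cup X)&\le f(P_i)+f(X)-f(X\cap P_i)\le f(P_i),\\
  f(P_j\setminus X)&\le f(P_j)+f(X)-f(X\setminus P_j)\le f(P_j)
  \qquad(j\ne i).
\end{align*}
As $X$ misses every $S_j$ with $j\ne i$, moving all of $X$ into $P_i$ gives a
partition extending the new state. By these inequalities it is optimal. \qed
\end{proof}

The second lemma limits the number of branches. Call an index $i$
\emph{active} in a state $S$ if $i=1$ or $f(S_i)>0$.

\begin{lemma}
\label{lem:zero}
If $S$ is good and $v\in R$, then for some active $i$, adding $v$ to $S_i$
yields a good state.
\end{lemma}

\begin{proof}
Let $(P_1,\ldots,P_r)$ be an optimal partition extending $S$, say with
$v\in P_j$. If $j$ is active, take $i=j$. Otherwise $j\ne1$ and $f(S_j)=0$.
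Submodularity and then posimodularity, each with $f(\varnothing)\ge0$, give
\[
  f\bigl(P_1\cup(P_j\setminus S_j)\bigr)
  \le f(P_1)+f(P_j\setminus S_j)
  \le f(P_1)+f(P_j).
\]
So the partition stays optimal when $P_j\setminus S_j$ is moved into $P_1$,
leaving behind the part $S_j$ of value zero. Since $v\in P_j\setminus S_j$,
we can take $i=1$. \qed
\end{proof}

Theorem~\ref{thm:main} follows by applying the two lemmas alternately.

\begin{proof}
We build a tree of states. The root is obtained from
$(\{t_1\},\ldots,\{t_r\})$ by saturating the $r$ sets in turn. A node is a
leaf if $R=\varnothing$ or its value is at least $k$. At any other node,
choose $v\in R$ and create one child for each active $i$, by adding $v$ to
$S_i$ and then saturating $S_i$. Thus~\eqref{eq:saturated} holds for every
$i$ at every node. Among the leaves with $R=\varnothing$ and value at most
$k$, output one of least value, together with that value. If there is none,
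report that $\OPT(f,T)>k$.

Every state with $R=\varnothing$ is a partition with $t_i\in S_i$ for all
$i$. For correctness it therefore suffices to show that some leaf is an
optimal partition when $\OPT(f,T)\le k$. The root is good by
Lemma~\ref{lem:isolation}, and by both lemmas every good internal node has a
good child. Hence some leaf $S$ is extended by an optimal partition
$(P_1,\ldots,P_r)$, and $S_i\subseteq P_i\subseteq S_i\cup R$ for all $i$. If
$R$ were nonempty, then $P_i\ne S_i$ for some $i$. By~\eqref{eq:saturated}
the value of $S$ would be less than $\OPT(f,T)\le k$, and $S$ would not be a
leaf. So $R=\varnothing$ and $S$ is optimal.

It remains to bound the size of the tree. By~\eqref{eq:saturated}, each child
has a larger value than its parent. Values are nonnegative integers, and
internal nodes have value at most $k-1$, so the depth is at most $k$. For the
same reason an internal node has $f(S_i)>0$ for at most $k-1$ indices, and so
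has at most $\min\{r,k\}$ children. There are thus at most $\min\{r,k\}^k$
leaves. Reaching a leaf takes at most $n$ saturations: $r$ for the root, and
one for each of the at most $n-r$ elements chosen along the way. Saturations
dominate all other work, so the running time is
$O(\min\{r,k\}^k n^6(\gamma+n))$. \qed
\end{proof}

\subsubsection*{AI Declaration}
This note, including its proofs, was written by an AI system.

\begin{thebibliography}{10}

\bibitem{CaoCF14}
Cao, Y., Chen, J., Fan, J.H.: An $O^*(1.84^k)$ parameterized algorithm for
the multiterminal cut problem. Inf. Process. Lett. \textbf{114}(4), 167--173
(2014)

\bibitem{ChekuriQ21}
Chekuri, C., Quanrud, K.: Isolating cuts, (bi-)submodularity, and faster
algorithms for global connectivity problems. arXiv:2103.12908 (2021)

\bibitem{DahlhausJPSY94}
Dahlhaus, E., Johnson, D.S., Papadimitriou, C.H., Seymour, P.D.,
Yannakakis, M.: The complexity of multiterminal cuts. SIAM J. Comput.
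\textbf{23}(4), 864--894 (1994)

\bibitem{HuynhKOSS26}
Huynh, T., Kim, E.J., Oum, S., Sharma, R., Soko\l{}owski, M.: Multiway
partition is FPT for connectivity functions. arXiv:2608.10380 (2026)

\bibitem{IwataWY16}
Iwata, Y., Wahlstr\"om, M., Yoshida, Y.: Half-integrality, LP-branching, and
FPT algorithms. SIAM J. Comput. \textbf{45}(4), 1377--1411 (2016)

\bibitem{Marx06}
Marx, D.: Parameterized graph separation problems. Theor. Comput. Sci.
\textbf{351}(3), 394--406 (2006)

\bibitem{Orlin09}
Orlin, J.B.: A faster strongly polynomial time algorithm for submodular
function minimization. Math. Program. \textbf{118}(2), 237--251 (2009)

\bibitem{Queyranne98}
Queyranne, M.: Minimizing symmetric submodular functions. Math. Program.
\textbf{82}(1--2), 3--12 (1998)

\bibitem{VelednitskyH22}
Velednitsky, M., Hochbaum, D.S.: Isolation branching: a branch and bound
algorithm for the $k$-terminal cut problem. J. Comb. Optim. \textbf{44}(3)
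(2022)

\bibitem{Xiao10}
Xiao, M.: Simple and improved parameterized algorithms for multiterminal
cuts. Theory Comput. Syst. \textbf{46}(4), 723--736 (2010)

\end{thebibliography}

\end{document}
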